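\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{question}{Question}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\SSYT}{SSYT}
\def\bP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\newcommand{\Tev}{{\mathsf{Tev}}}

\title{Generalized Tevelev degrees of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the non-degenerate maps from a general pointed curve to $\bP^r$ that send prescribed groups of marked points to the hyperplanes of an arrangement. The answer is a closed formula in terms of words and chains of flats. It holds in every genus, degree and dimension, and for every arrangement. Arbitrary orders of tangency may be imposed along those hyperplanes that are general. The case $r=1$ is the formula of Cela and Lian for the generalized Tevelev degrees of $\bP^1$. We also determine when the count is non-zero, and give a version for families of linear series on an arbitrary curve.
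\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$. Curves are smooth, projective and connected unless stated otherwise, and projective bundles parametrize lines.

\subsection{Tevelev degrees}

A map to $\bP^r$ is \emph{non-degenerate} if its image lies in no hyperplane.

\begin{question}\label{question}
Fix linear subspaces $X_1,\ldots,X_n\subset\bP^r$ and a general $n$-pointed curve $(C,p_1,\ldots,p_n)$ of genus $g$. How many non-degenerate maps $f:C\to\bP^r$ of degree $d$ have $f(p_i)\in X_i$ for all $i$?
\end{question}

When the $X_i$ are general points, the answer is the \textbf{geometric Tevelev degree} of $\bP^r$, named after \cite{Tev}. The corresponding virtual count is $(r+1)^g$, see \cite{BP}. The actual count may differ from it, either because $d$ is small or because the $X_i$ are in special position. In this paper we answer Question \ref{question} when the $X_i$ are hyperplanes, with no assumption on their position or on the degree.

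\subsection{Tevelev degrees of $\bP^1$ and $\bP^r$}

The Tevelev degrees of $\bP^1$ were found by Cela--Pandharipande--Schmitt \cite{CPS} and Farkas--Lian \cite{FL}. Cela and Lian \cite{CL} then fixed general points $q_1,\ldots,q_k\in\bP^1$, and required a group of marked points to lie over each $q_h$, with ramification indices given by a vector $\mu_h$. Write $|\mu_h|$ for the sum of the entries of $\mu_h$.

\begin{theorem*}\cite[Theorem 9]{CL}
Let $d=g+1+\ell$ and $k\ge3$. Suppose that $\sum_h|\mu_h|=g+3+2\ell$ and that $|\mu_h|\le d$ for all $h$. The number of such covers of degree $d$ is
\begin{equation}\label{CLformula}
2^g-2\sum_{i=0}^{-\ell-2}\binom gi-k\binom g{-\ell-1}-\sum_{h=1}^k\ \sum_{i=-\ell}^{|\mu_h|-\ell-2}\binom gi .
\end{equation}
\end{theorem*}

We have shortened the expression in \cite{CL} using $(g+\ell+1)\binom g{-\ell-1}=-\ell\binom g{-\ell}$. A second formula, in terms of Schubert calculus, is \cite[Theorem 10]{CL}. Dawson \cite{Daw} has given a tropical proof of \eqref{CLformula}.

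In higher dimension, Lian \cite{Lian} expressed the answer to Question \ref{question} for \emph{general} $X_i$ as an integral on a space of complete collineations. He evaluated it when the $X_i$ are points and when $r=2$. Gillespie--Reimer-Berg \cite{GRB} and Lian--Solotko \cite{LSo} used the RSK correspondence to turn such formulas into counts of words. Fixed-domain counts with tangency to a toric boundary are studied in genus $0$ in \cite{CIL,LSa}.

\subsection{Generalized Tevelev degrees for hyperplane arrangements}\label{setup}

We view the points $q_h\in\bP^1$ as hyperplanes, and ramification as tangency. Fix $g\ge0$ and $r,d\ge1$, and put
\[
\ell=d-g-r,\qquad \rho=g+(r+1)\ell,\qquad N=\rho+(r+1)^2-1=(r+1)d-r(g-1).
\]
We assume $\rho\ge0$, since otherwise a general curve has no non-degenerate map of degree $d$ to $\bP^r$.

Let $\cA=(H_1,\ldots,H_k)$ be hyperplanes in $\bP^r$ with $\bigcap_hH_h=\emptyset$. Choose equations $a_h\in U=H^0(\bP^r,\cO(1))$ for them. For $S\subset E=\{1,\ldots,k\}$, let $U_S$ be the span of the $a_h$ with $h\in S$, and let $\rk S=\dim U_S$. A \textbf{flat} is a set $F\subset E$ containing every $h$ with $a_h\in U_F$.

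For each $h$, fix a non-empty vector $\mu_h=(e_{h,1},\ldots,e_{h,n_h})$ of positive integers. Write $\mu=(\mu_1,\ldots,\mu_k)$, $n=\sum_h n_h$, $m_h=|\mu_h|$ and $m(S)=\sum_{h\in S}m_h$. We assume
\begin{equation}\label{dimension}
m(E)=N.
\end{equation}
Given marked points $p_{h,i}\in C$, put $D_h=\sum_ie_{h,i}p_{h,i}$.

Let $R\subset E$ be the set of $h$ such that some $e_{h,i}>1$. We call $\mu$ \textbf{unramified} if $R=\emptyset$. The hyperplanes $H_h$ with $h\notin R$ are arbitrary. Having fixed them, we assume that
\begin{equation}\label{general}
\text{the hyperplanes $H_h$ with $h\in R$ are general.}
\end{equation}
This condition is empty when $\mu$ is unramified.

\begin{definition}
For a general pointed curve $(C,(p_{h,i}))$ of genus $g$, the \textbf{generalized Tevelev degree} $\Tev^\cA_{g,d,\mu}$ is the number of non-degenerate maps $f:C\to\bP^r$ of degree $d$ such that $f^*H_h\ge D_h$ for all $h$.
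\end{definition}

\subsection{Results and overview of the paper}

In \S\ref{unramified} we express the count for unramified $\mu$ as an intersection number. In \S\ref{reduction} we reduce to that case, extending \cite[Proposition 6]{CL}.

\begin{proposition}\label{prop reduction}
Assume \eqref{dimension} and \eqref{general}. The maps counted by $\Tev^\cA_{g,d,\mu}$ form a finite reduced scheme, and each has contact order exactly $e_{h,i}$ with $H_h$ at $p_{h,i}$. Their number is unchanged if each $\mu_h$ is replaced by the vector $(1,\ldots,1)$ of length $m_h$.
\end{proposition}

Consider words $w\in\{1,\ldots,r+1\}^g$, and let $w_{\le j}$ be the number of letters of $w$ that are at most $j$. Call $w$ \textbf{admissible} if it contains $-\ell$ disjoint subsequences equal to $(r+1,r,\ldots,1)$. For $\ell\ge0$ every word is admissible. A flat $F\ne\emptyset,E$ is \textbf{heavy} for $w$ if
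\begin{equation}\label{heavy word}
m(F)\ge (d+1-g)\rk F+w_{\le\rk F}.
\end{equation}
Put
\begin{equation}\label{epsilon}
\varepsilon(w)=\sum_{t\ge0}(-1)^t\,\#\{F_1\subsetneq\cdots\subsetneq F_t:\text{ every $F_i$ is a heavy flat}\},
\end{equation}
where the empty chain contributes $1$. Our main result is the following.

\begin{theorem}\label{master}
Assume \eqref{dimension} and \eqref{general}. Then
\[
\Tev^\cA_{g,d,\mu}=\sum_{w\ \mathrm{admissible}}\varepsilon(w).
\]
For unramified $\mu$, this holds for every arrangement, and on every curve satisfying the Gieseker--Petri theorem, provided that the marked points are general.
\end{theorem}

In particular, the count depends only on the matroid of $\cA$ and the integers $g,d,m_h$. It equals $(r+1)^g$ if $d\ge g+r$ and $m(F)<(d+1-g)\rk F$ for all flats $F\neq\emptyset,E$. For $r=1$ it is \eqref{CLformula}, as we check in \S\ref{comparison}. For a line arrangement,
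\[
\varepsilon(w)=1-\#\{\text{heavy lines}\}-\#\{\text{heavy points}\}+\#\{\text{incident pairs of these}\}.
\]
For example, take $(g,r,d)=(4,2,6)$ and six lines with $\mu_h=(1,1)$. If no three lines are concurrent, there are $81$ maps. For the six lines joining four general points, the four triple points are heavy for the word $3333$, and there are $77$ maps.

Theorem \ref{master} follows from a Schubert calculus formula, proved in \S\ref{schubert}, which needs no generality of the curve. Let $\SSYT(\lambda)$ be the set of semistandard tableaux of shape $\lambda$ with entries in $\{1,\ldots,r+1\}$, and let $T_{\le j}$ be the number of entries of $T$ that are at most $j$. Call a subset $S\ne\emptyset,E$ \textbf{heavy} for $T$ if
\begin{equation}\label{heavy tableau}
m(S)\ge(r+1)\rk S+T_{\le\rk S}.
\end{equation}
Define $\varepsilon(T)$ by \eqref{epsilon}, using the flats that are heavy for $T$, and put
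\[
c_\lambda=\sum_{T\in\SSYT(\lambda)}\varepsilon(T).
\]
Let $\cV$ be the universal rank $r+1$ bundle on the scheme $G^r_d(C)$ of linear series, normalized as in \S\ref{compactification}, and let $s_\lambda$ denote the Schur polynomial.

\begin{theorem}\label{thm schubert}
Let $C$ be any curve, and let $B\subset G^r_d(C)$ be an irreducible closed subvariety whose general member is base point free. Let $\mu$ be unramified, and replace \eqref{dimension} by $m(E)=\dim B+(r+1)^2-1$. For general points $p_{h,i}\in C$, the number of non-degenerate degree $d$ maps $f$ with linear series in $B$ and $f(p_{h,i})\in H_h$ for all $h,i$ is
\[
\sum_{|\lambda|=\dim B}c_\lambda\int_Bs_\lambda(\cV^\vee).
\]
Moreover, for any $\mu$ satisfying \eqref{dimension} and \eqref{general},
\[
\Tev^\cA_{g,d,\mu}=\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\cdot\sum_{|\lambda|=\rho}c_\lambda\sigma_\lambda .
\]
\end{theorem}

In \S\ref{explicit} we deduce Theorem \ref{master} and decide when the maps exist. For $S\subset E$, let $c(S)$ be the number of connected components of the matroid on $S$. This is the largest number of blocks in a partition $S=\coprod S_i$ with $U_S=\bigoplus U_{S_i}$.

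\begin{theorem}\label{existence}
Assume \eqref{dimension} and \eqref{general}. Then $\Tev^\cA_{g,d,\mu}>0$ if and only if, for every non-empty $S\subset E$,
\[
m(S)\le\min(g,\rho)+\max(r+1,d+1-g)\cdot\rk S-c(S).
\]
\end{theorem}

We have not been able to remove hypothesis \eqref{general}. Thus we leave open whether Proposition \ref{prop reduction} holds when tangency is imposed along hyperplanes in special position.

Our compactification is the graph closure studied by Lee, Patel, Spink and Tseng \cite{LPST}. They computed its equivariant class and showed that it depends only on the matroid; see also \cite{BF}. In \S\ref{schubert} we give a direct computation of the push-forward that we need, in the Schur basis. The use of RSK in \S\ref{words} follows \cite{GRB,LSo}.

\section{Unramified marked points}\label{unramified}

\subsection{A compactification}\label{compactification}

Let $C$ be any curve. Fix a Poincar\'e bundle $\cL$ on $C\times\Pic^d(C)$ that is trivial on $\{p\}\times\Pic^d(C)$ for one point $p$. It is then algebraically trivial there for every $p$. This choice determines the bundle $\cV$, whose fiber at $(L,V)\in G^r_d(C)$ is $V$.

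Let $B\subset G^r_d(C)$ be closed, reduced and pure-dimensional. Let $Y^\circ\subset\bP\Hom(U,\cV|_B)$ be the open set of isomorphisms $\alpha:U\to V$. Its points with $V$ base point free are the non-degenerate degree $d$ maps $f$ with series in $B$, and $f^*H_h=\Div\alpha(a_h)$. Let
\[
Y\subset\bP\Hom(U,\cV)\times_B\bP(\cV)\times_B\cdots\times_B\bP(\cV)
\]
be the closure of the graph of $\alpha\mapsto(\alpha(a_h))_{h\in E}$ on $Y^\circ$. It has pure dimension $\dim B+(r+1)^2-1$. We write its points as $(L,V,\alpha,(v_h))$. We have $v_h=[\alpha(a_h)]$ whenever $\alpha(a_h)\ne0$, so $Y^\circ$ is the dense open subset of $Y$ where $\alpha$ is invertible.

Let $\cO_h(1)$ be pulled back from the $h$-th copy of $\bP(\cV)$, and let $\zeta_h=c_1(\cO_h(1))$. If $D$ is an effective divisor of degree $m$ on $C$, the condition $\Div v_h\ge D$ is the vanishing of a section of $\cO_h(1)\otimes\mathrm{pr}_*(\cL|_{D\times\Pic^d(C)})$. The second factor is filtered by algebraically trivial line bundles. So this bundle has top Chern class $\zeta_h^m$ in cohomology.

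\subsection{Transversality}

Each condition $f(p)\in H$ is a divisor which moves with $p$. This is why the hyperplanes need not be moved.

\begin{lemma}\label{bertini}
Let $W$ be a reduced projective scheme of pure dimension $t$, and let $W^\circ\subset W$ be dense, open and smooth. Let $\delta_1,\ldots,\delta_t:W\to\Sym^dC$ be morphisms whose values on $W^\circ$ are reduced divisors. For general $(x_1,\ldots,x_t)\in C^t$, the scheme
\[
\{y\in W:x_i\in\delta_i(y)\text{ for all }i\}
\]
is finite, reduced and contained in $W^\circ$.
\end{lemma}

\begin{proof}
These schemes are the fibers over $C^t$ of an incidence scheme $I\subset W\times C^t$, which is finite over $W$ and \'etale over $W^\circ$. The part of $I$ over $W\smallsetminus W^\circ$ has dimension less than $t$, so it does not dominate $C^t$. The rest is smooth of dimension $t$, and generic smoothness applies.
\end{proof}

\begin{proposition}\label{count}
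In the setting of the first part of Theorem \ref{thm schubert}, the maps in question form a finite reduced scheme of length $\int_Y\prod_h\zeta_h^{m_h}$, and each is transverse to every $H_h$.
\end{proposition}

\begin{proof}
Let $W^\circ\subset Y^\circ$ be the set of smooth points where $V$ is base point free and every $\Div v_h$ is reduced. It is dense by Bertini's theorem. Apply Lemma \ref{bertini} to $W=Y$, using the morphism $\Div v_h$ a total of $m_h$ times.
\end{proof}

\subsection{Integrals on a general curve}

Suppose that $C$ satisfies the Gieseker--Petri theorem. Then $G=G^r_d(C)$ is smooth of pure dimension $\rho$, see \cite[Chapter V]{ACGH}. The series with a base point form a locus of dimension at most $\dim G^r_{d-1}(C)+1\le\rho-r$. So Proposition \ref{count} applies to each component of $G$.

The following computation is standard. Write $f^\kappa$ for the number of standard tableaux of shape $\kappa$.

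\begin{lemma}\label{castelnuovo}
Let $\lambda=(\lambda_1,\ldots,\lambda_{r+1})$ be a partition of $\rho$, and let $\kappa_i=\lambda_i-\ell$, so that $|\kappa|=g$. Then
\[
\int_Gs_\lambda(\cV^\vee)=f^\kappa=\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\sigma_\lambda,
\]
where $f^\kappa=0$ if $\kappa_{r+1}<0$.
\end{lemma}

\begin{proof}
Take an effective divisor $D$ of large degree $e$. The bundle $\cE=\mathrm{pr}_*\cL(D)$ on $\Pic^d(C)$ has rank $r+1+e+\ell$ and total Segre class $\exp(\theta)$, where $\theta$ is the theta class \cite[Chapter VII]{ACGH}. In $\Gr(r+1,\cE)$, the scheme $G$ is the zero locus of $\cV\to\mathrm{pr}_*(\cL(D)|_D)$, and has class $c_{r+1}(\cV^\vee)^e$. The push-forward formula for Grassmann bundles gives
\[
\int_Gs_\lambda(\cV^\vee)=\int_{\Pic^d(C)}\det\left(\frac{\theta^{\kappa_i-i+j}}{(\kappa_i-i+j)!}\right)=g!\det\left(\frac1{(\kappa_i-i+j)!}\right)=f^\kappa .
\]
Next, let $Q$ be the standard representation of $GL_{r+1}$. Since $\bigwedge^rQ=Q^\vee\otimes\det$, the Grassmannian integral is the multiplicity of $\det^{\ell}$ in $S_\lambda Q\otimes(Q^\vee)^{\otimes g}$. This is the multiplicity of $S_\lambda Q\otimes\det^{-\ell}$ in $Q^{\otimes g}$, which is $f^\kappa$.
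\end{proof}

\section{Reduction to unramified marked points}\label{reduction}

In this section $(C,(p_{h,i}))$ is general and $B=G$. We first impose the conditions with $h\in R$, and show that they cut out a generically reduced subscheme of $Y$ of the expected dimension, with no component in the boundary. The remaining conditions are then handled by Lemma \ref{bertini}.

Recall that the \emph{weight} of a linear series at a point is the sum of its ramification indices there. It is the multiplicity of the point in the ramification divisor, the zero divisor of the Wronskian. We use three known results.
\begin{itemize}
\item[(A)] On a general pointed curve, the linear series with weight at least $u_i$ at the $i$-th marked point, for each $i$, form a locus of dimension at most $\rho-\sum u_i$ \cite[Theorem 4.5]{EH}.
\item[(B)] Consider refined limit linear series on a pointed curve of compact type, with ramification conditions of expected dimension zero. An isolated one is a limit of series satisfying the same conditions on the nearby smooth pointed curves \cite[Theorem 3.4 and Corollary 3.7]{EH}.
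\item[(C)] Schubert varieties in $\Gr(r+1,H^0(\bP^1,\cO(d)))$, defined by ramification at distinct real points and with codimensions adding up to $(r+1)(d-r)$, meet transversally \cite{MTV}.
\end{itemize}

\subsection{Sections with prescribed zeroes}

For $1\le j\le r+1$ and $R'\subset R$, let $X(j,R')$ be the smooth projective scheme of tuples $(L,V,V',(v_h)_{h\in R})$ as follows. Here $(L,V)\in G$, the subspace $V'\subset V$ has dimension $j$, and $v_h\in\bP(V_h)$, where $V_h=V'$ for $h\in R'$ and $V_h=V$ otherwise. Let $Z(j,R')\subset X(j,R')$ be the subscheme where $\Div v_h\ge D_h$ for all $h\in R$. It is locally defined by $m(R)$ equations. Write $Z\subset X$ for the case $j=r+1$.

The next lemma does not use \eqref{dimension}; it holds for any degree and any multiplicities $e_{h,i}\ge0$.

\begin{lemma}\label{dimension lemma}
$Z(j,R')$ is empty or has pure codimension $m(R)$ in $X(j,R')$.
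\end{lemma}

\begin{proof}
We must bound the dimension from above. As the marked points vary, these schemes form a proper family over $C^n$. By semicontinuity, we may specialize to $D_h=m_hx_h$ with the $x_h\in C$ general.

Stratify by the integers $b_h=\dim V_h(-m_hx_h)\ge1$, and put
\[
u_h=m_h-\dim V_h+b_h\ge0.
\]
The $b_h$ largest vanishing orders of $V_h$ at $x_h$ are at least $m_h,\ldots,m_h+b_h-1$. So $V_h$ has weight at least $b_hu_h\ge u_h$ at $x_h$. Given $V_h$, the possible $v_h$ have codimension $m_h-u_h$ in $\bP(V_h)$. It therefore suffices to show that, in $\Gr(j,\cV)$, the locus where each $V_h$ has weight at least $u_h$ at $x_h$ has codimension at least $\sum u_h$.

On this locus, the ramification divisors of $V'$ and $V$ contain $\sum_{R'}u_hx_h$ and $\sum_{R\smallsetminus R'}u_hx_h$, respectively. By semicontinuity again, we may specialize the $x_h$ with $h\in R'$ to one general point $x'$, and the others to a second general point $x''$. Now $V'$ has weight at least $u'=\sum_{R'}u_h$ at $x'$, and $V$ has weight at least $u''=\sum_{R\smallsetminus R'}u_h$ at $x''$.

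Stratify by the vanishing orders $(i+\gamma_i)_{0\le i\le r}$ of $V$ at $x'$, and by the set $I$ of indices whose orders occur in $V'$. For fixed $V$, the subspace $V'$ lies in a Schubert cell of codimension $\beta=\sum_{i\in I}i-\binom j2$. Its weight at $x'$ is $\beta+\sum_{i\in I}\gamma_i$, so $\beta+|\gamma|\ge u'$. By (A), the stratum has codimension at least $\beta+|\gamma|+u''\ge u'+u''$.
\end{proof}

\begin{lemma}\label{reduced lemma}
$Z$ is reduced. On a dense open subset of $Z$, the series $V$ is base point free and $v_h$ vanishes to order exactly $e_{h,i}$ at $p_{h,i}$.
\end{lemma}

\begin{proof}
The second claim follows from Lemma \ref{dimension lemma}. Raising one $e_{h,i}$ lowers the dimension by one. Removing a base point $x$ lowers $\rho$ by $r+1$. In return we gain one dimension, either from the choice of $x$ or, if $x$ is marked, from the loss of one vanishing condition. So base points occur in codimension at least $r$.

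For the first claim, we may again take $D_h=m_hx_h$. Indeed, near this fiber the family over $C^n$ is proper and its fibers are local complete intersections of the expected dimension. So it is flat there, and reducedness of the fibers is an open condition. Since $Z$ is Cohen--Macaulay, it suffices to prove that it is generically reduced.

By (A), the stratum of $Z$ with invariants $(b_h)$ has codimension at least $\sum_h(b_hu_h+m_h-u_h)$ in $X$. At the generic points of $Z$ we thus have $b_hu_h=u_h$, that is,
\[
b_h=\max(1,r+1-m_h),\qquad u_h=\max(0,m_h-r).
\]
Let $G'\subset G$ be the determinantal scheme where each map $V\to H^0(L|_{m_hx_h})$ has rank at most $r$. It parametrizes series with ramification at least $(0,\ldots,0,u_h)$ at $x_h$, and by (A) it has pure codimension $\sum u_h$. Where the $b_h$ have the above values, $Z$ is a product of projective bundles over an open subscheme of $G'$. So it suffices to show that $G'$ is generically reduced. This is a known consequence of (B) and (C), and we recall the argument.

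Suppose first that $\dim G'=0$. By the Porteous formula and Lemma \ref{castelnuovo}, $G'$ has length $\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\prod_h\sigma_{u_h}$. Attach $g$ elliptic tails to $\bP^1$ at real points, and place the $x_h$ at further real points. A limit series on this curve with the required ramification is determined by its aspect on $\bP^1$, which has ramification $(0,1,\ldots,1)$ at the nodes. It is refined by the Pl\"ucker formula. By (C), the number of these limit series equals the length of $G'$. By (B), $G'$ has at least this many distinct points, so it is reduced.

In general, impose simple ramification at $\dim G'$ further general points. The resulting scheme is reduced by the previous case. It meets every component of $G'$, because the conditions imposed are ample divisors. To see this, note that they are pulled back from ample divisors on a symmetric power of $C$ under the map sending a series to its ramification divisor. This map is finite, since the divisor determines $L^{r+1}$, and for fixed $L$ the Wronski map pulls $\cO(1)$ back to the Pl\"ucker bundle. Hence every component of $G'$ contains a smooth point of $G'$.
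\end{proof}

\subsection{The boundary}

Let $Y_R\subset Y$ be the subscheme where $\Div v_h\ge D_h$ for all $h\in R$.

\begin{lemma}\label{boundary lemma}
Assume \eqref{general}. Then $Y_R\smallsetminus Y^\circ$ is empty or has dimension less than $N-m(R)$.
\end{lemma}

\begin{proof}
Fix the rank $j\le r$ of $\alpha$ and the set $F=\{h:\alpha(a_h)=0\}$. There are finitely many choices. Let $R'=R\smallsetminus F$. We fix the $a_h$ with $h\notin R'$ and vary the others.

Define $Y'$ in the same way as $Y$, omitting the factors with $h\in R'$. It does not depend on the $a_h$ with $h\in R'$. Let $\Sigma\subset Y'$ be the locus where $\alpha$ has rank $j$ and $\{h\notin R':\alpha(a_h)=0\}=F$. Then $\dim\Sigma<N$. A point of $Y$ with invariants $(j,F)$ is determined by its image in $\Sigma$. Consider
\[
\widetilde\Sigma=\{(y,(a_h)_{h\in R'})\in\Sigma\times\bP(U)^{R'}:\alpha(a_h)\ne0\text{ for }h\in R'\}
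\]
and the map $\psi:\widetilde\Sigma\to X(j,R')$ given by $V'=\operatorname{im}\alpha$, by $v_h=[\alpha(a_h)]$ for $h\in R'$, and by the coordinates $v_h$ of $y$ for $h\in R\cap F$.

We claim that all fibers of $\psi$ have the same dimension. The scheme $\Sigma$ is locally trivial over $G$, and $GL(V)$ acts on its fibers and moves $V'$ transitively. For $h\in R'$, the projection $a_h\mapsto[\alpha(a_h)]$ onto $\bP(V')$ has fibers of constant dimension. It remains to show that, for $h\in R\cap F$, the coordinate $v_h$ of a point $y\in\Sigma$ can be changed arbitrarily, keeping the others fixed, without leaving $\Sigma$.

The space $U_{F\smallsetminus\{h\}}\subset\ker\alpha$ is a proper subspace of $U$. Since $a_h$ is general, it does not lie in this subspace. Choose $\varphi\in U^\vee$ vanishing on $U_{F\smallsetminus\{h\}}$, with $\varphi(a_h)=1$. Write $y$ as the limit of an arc of isomorphisms $\alpha_t\to\alpha$, and trivialize $\cV$ along the arc. For $0\ne v\in V$, put
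\[
\alpha'_t=\alpha_t+\varphi\otimes(tv-\alpha_t(a_h)).
\]
Then $\alpha'_t\to\alpha$ and $\alpha'_t(a_h)=tv$, while $\alpha'_t(a_i)=\alpha_t(a_i)$ for $i\in F\smallsetminus\{h\}$. For small $t\ne0$, the map $\alpha'_t$ kills no $a_i$ with $i\notin R'$, so it defines a point of $Y'$. The limit of these points is $y$ with $v_h$ replaced by $[v]$. This proves the claim.

By the claim and Lemma \ref{dimension lemma}, $\psi^{-1}(Z(j,R'))$ has dimension at most $\dim\widetilde\Sigma-m(R)$. Its fiber over a general point of $\bP(U)^{R'}$ therefore has dimension at most $\dim\Sigma-m(R)<N-m(R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop reduction}]
The scheme $Y_R\cap Y^\circ$ is the fiber over $(a_h)_{h\in R}$ of
\[
Z\times_GY^\circ\to\bP(U)^R,\qquad((v_h),\alpha)\mapsto(\alpha^{-1}v_h).
\]
By Lemmas \ref{dimension lemma} and \ref{reduced lemma}, the source is reduced of pure dimension $N+r\cdot\#R-m(R)$. It has a smooth dense open subset on which $V$ is base point free, the orders $e_{h,i}$ are exact for $h\in R$, and $\Div\alpha(a_h)$ is reduced for $h\notin R$. By \eqref{general} and generic smoothness, $Y_R\cap Y^\circ$ is empty or of pure dimension $N-m(R)$, and it has a smooth dense open subset $W^\circ$ with the same properties.

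Every component of $Y_R$ has dimension at least $N-m(R)$. By Lemma \ref{boundary lemma}, $W^\circ$ is therefore dense in $Y_R$, and $W=(Y_R)_{\mathrm{red}}$ has class $\prod_{h\in R}\zeta_h^{m_h}\cap[Y]$. Apply Lemma \ref{bertini} to $W$ and the remaining $N-m(R)$ marked points. We find that the maps form a finite reduced scheme contained in $W^\circ$, and that
\begin{equation}\label{integral}
\Tev^\cA_{g,d,\mu}=\int_Y\prod_{h\in E}\zeta_h^{m_h}.
\end{equation}
The right side depends on $\mu$ only through the $m_h$.
\end{proof}

\section{Schubert calculus formula via chains of flats}\label{schubert}

Let $B$ be as in \S\ref{compactification}, with $m(E)=\dim B+(r+1)^2-1$. We rewrite $\prod_h\zeta_h^{m_h}$ as an alternating sum over chains of subsets of $E$, and integrate each term on a tower of projective bundles.

\subsection{Reduction to chains}

Let $\widetilde Y$ be the closure of $Y^\circ$ in the fiber product over $B$ of the bundles $\bP\Hom(U_S,\cV)$, for all non-empty $S\subset E$. It maps birationally to $Y$. Let $\cO_S(-1)$ be the tautological bundle of the factor $S$, and let $\zeta_S=c_1(\cO_S(1))$. Then $\zeta_{\{h\}}$ is the pullback of $\zeta_h$.

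Restriction of linear maps gives homomorphisms from $\cO_{S\cup S'}(-1)$ to $\cO_S(-1)$ and to $\cO_{S'}(-1)$ on $\widetilde Y$, as it does so on the dense open set $Y^\circ$. They have no common zero, because $U_{S\cup S'}=U_S+U_{S'}$. Hence
\begin{equation}\label{quadratic}
(\zeta_{S\cup S'}-\zeta_S)(\zeta_{S\cup S'}-\zeta_{S'})=0 .
\end{equation}
Relations of this form are familiar from the Chow ring of a matroid \cite{BES}. The next lemma is a counterpart of the decomposition of a matroid into Schubert matroids \cite{DF}.

\begin{lemma}\label{chains}
In $H^*(\widetilde Y)$ we have
\[
\prod_{h\in E}\zeta_h^{m_h}=\sum_{\emptyset=S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_t=E}(-1)^{k-t}\prod_{i=1}^t\zeta_{S_i}^{m(S_i\smallsetminus S_{i-1})}.
\]
\end{lemma}

\begin{proof}
We show by induction on $k$ that the identity holds for any elements of a commutative ring satisfying \eqref{quadratic}. The case $k=1$ is trivial. Take a chain ending in $S_t=E\smallsetminus\{k\}$, and put $b_i=m(S_i\smallsetminus S_{i-1})$ and $S'_i=S_i\cup\{k\}$. For $0\le j\le t$, let
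\[
M_j=\prod_{1\le i\le j}\zeta_{S_i}^{b_i}\prod_{j<i\le t}\zeta_{S'_i}^{b_i}.
\]
The difference $M_j-M_{j-1}$ is divisible by $\zeta_{S'_j}-\zeta_{S_j}$. By \eqref{quadratic}, it is killed by $\zeta_{S'_j}-\zeta_k$. Therefore
\[
\zeta_k^{m_k}M_t=\zeta_k^{m_k}M_0+\sum_{j=1}^t\zeta_{S'_j}^{m_k}(M_j-M_{j-1})
=\sum_{j=0}^t\zeta_{S'_j}^{m_k}M_j-\sum_{j=1}^t\zeta_{S'_j}^{m_k}M_{j-1}.
\]
View a chain as an ordered partition with blocks $S_i\smallsetminus S_{i-1}$. The first sum on the right inserts $\{k\}$ as a new block after the $j$-th block. The second adds $k$ to the $j$-th block. Every ordered partition of $E$ arises exactly once in this way, with the stated sign.
\end{proof}

\subsection{The contribution of a chain}

\begin{lemma}\label{tower}
Let $\emptyset=S_0\subsetneq\cdots\subsetneq S_t=E$, and let $b_i=m(S_i\smallsetminus S_{i-1})$. Then
\[
\int_{\widetilde Y}\prod_{i=1}^t\zeta_{S_i}^{b_i}=\sum_{|\lambda|=\dim B}\#\{T\in\SSYT(\lambda):S_1,\ldots,S_{t-1}\text{ are not heavy}\}\int_Bs_\lambda(\cV^\vee).
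\]
\end{lemma}

\begin{proof}
Put $j_i=\rk S_i$, and split the filtration $U_{S_1}\subset\cdots\subset U_{S_t}=U$. Define a tower over $B$ by
\[
Q_1=\bP(\cV^{\oplus j_1}),\qquad Q_i=\bP\big(\cO_{Q_{i-1}}(-1)\oplus\cV^{\oplus(j_i-j_{i-1})}\big).
\]
The tautological bundle of $Q_i$ is a line subbundle of $\Hom(U_{S_i},\cV)$. Thus $Q_t$ and $\widetilde Y$ map birationally onto the same subvariety of the fiber product of the $\bP\Hom(U_{S_i},\cV)$. We may therefore integrate $\prod z_i^{b_i}$ on $Q_t$, where $z_i=c_1(\cO_{Q_i}(1))$.

Let $x_1,\ldots,x_{r+1}$ be the Chern roots of $\cV^\vee$, and let $P(z)=\prod_a(z-x_a)$. By the projective bundle formula, the push-forward of $\prod z_i^{b_i}$ to $B$ is the coefficient of $(z_1\cdots z_t)^{-1}$ in
\[
\prod_{i=1}^t\frac{z_i^{b_i}}{P(z_i)^{j_i-j_{i-1}}}\cdot\prod_{i=1}^{t-1}\ \sum_{\nu_i\ge0}\frac{z_i^{\nu_i}}{z_{i+1}^{\nu_i+1}},
\]
with $1/P(z_i)$ expanded in powers of $1/z_i$. The Cauchy identity gives
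\[
\prod_{i=1}^tP(z_i)^{-(j_i-j_{i-1})}=\sum_\lambda s_\lambda(x)\sum_{T\in\SSYT(\lambda)}\ \prod_{i=1}^tz_i^{-(r+1)(j_i-j_{i-1})-(T_{\le j_i}-T_{\le j_{i-1}})}.
\]
A term contributes exactly when the exponents of $z_1,\ldots,z_i$ add up to $-i$ for every $i$. For $i=t$, this says that $|\lambda|=\dim B$. For $i<t$, it says that
\[
\nu_i=(r+1)j_i+T_{\le j_i}-1-m(S_i).
\]
This number is non-negative exactly when $S_i$ is not heavy for $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm schubert}]
In this proof, a chain is a possibly empty chain of subsets of $E$ other than $\emptyset$ and $E$. Fix $T\in\SSYT(\lambda)$ with $|\lambda|=\dim B$. By Lemmas \ref{chains} and \ref{tower}, $T$ contributes $\int_Bs_\lambda(\cV^\vee)$ to $\int_Y\prod\zeta_h^{m_h}$ with coefficient
\[
\sum_{\tau\text{ with no heavy member}}(-1)^{k-1-\#\tau}
=\sum_{\tau'\text{ with all members heavy}}(-1)^{\#\tau'}\sum_{\tau\supset\tau'}(-1)^{k-1-\#\tau}.
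\]
Here $\tau$ and $\tau'$ range over chains, and the equality is inclusion-exclusion.

The sum of $(-1)^{b-\#\text{blocks}}$ over the ordered partitions of a set of size $b$ is $1$, as one sees by putting all $\zeta_S=1$ in the formal identity of Lemma \ref{chains}. The inner sum above is a product of such sums, one for each block of $\tau'$, so it equals $1$. The coefficient is thus $1-\chi(\Delta)$, where $\Delta$ is the order complex of the poset of heavy subsets.

A heavy subset has rank at most $r$, since $m(E)<(r+1)^2+|\lambda|$. The flat that it spans has the same rank and contains it, so this flat is also heavy. Passing to the spanned flat is therefore a closure operator on the poset of heavy subsets. It retracts $\Delta$ by deformation onto the order complex of heavy flats. So the coefficient is $\varepsilon(T)$, and
\begin{equation}\label{pushforward}
\int_Y\prod_h\zeta_h^{m_h}=\sum_{|\lambda|=\dim B}c_\lambda\int_Bs_\lambda(\cV^\vee).
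\end{equation}
The first statement now follows from Proposition \ref{count}. The second follows from \eqref{integral} and Lemma \ref{castelnuovo}.
\end{proof}

\section{Explicit formula and non-vanishing}\label{explicit}

\subsection{From tableaux to words}\label{words}

\begin{proof}[Proof of Theorem \ref{master}]
The count is $\int_Y\prod\zeta_h^{m_h}$ with $B=G$. This is \eqref{integral} in general, and Proposition \ref{count} for unramified $\mu$ on any curve satisfying the Gieseker--Petri theorem. By \eqref{pushforward} and Lemma \ref{castelnuovo}, it equals
\[
\sum_\kappa f^\kappa\sum_{T\in\SSYT(\lambda)}\varepsilon(T).
\]
Here $\kappa=(\kappa_1,\ldots,\kappa_{r+1})$ runs over the partitions of $g$ with $\kappa_{r+1}\ge-\ell$, and $\lambda_i=\kappa_i+\ell$.

Adding or deleting $|\ell|$ full columns gives a bijection $T\mapsto T'$ from $\SSYT(\lambda)$ to $\SSYT(\kappa)$, with $T_{\le j}=T'_{\le j}+j\ell$. The RSK correspondence matches pairs consisting of $T'$ and a standard tableau of shape $\kappa$ with the words $w$ of shape $\kappa$, and it satisfies $w_{\le j}=T'_{\le j}$. Since $r+1+\ell=d+1-g$, condition \eqref{heavy tableau} becomes \eqref{heavy word}. So $\varepsilon(T)=\varepsilon(w)$.

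By Greene's theorem \cite{Gre}, the number of boxes in the first $t$ columns of $\kappa$ is the largest total length of $t$ disjoint strictly decreasing subsequences of $w$. Hence $\kappa_{r+1}\ge-\ell$ exactly when $w$ is admissible.
\end{proof}

\subsection{Non-vanishing}

We use Rado's theorem \cite{Rado}. Given finite sets $A_1,\ldots,A_N$ of vectors, there are linearly independent vectors $\xi_i\in A_i$ if and only if $\bigcup_{i\in I}A_i$ spans a space of dimension at least $\#I$ for every $I$.

\begin{proof}[Proof of Theorem \ref{existence}]
By Proposition \ref{prop reduction}, we may take $\mu$ unramified. Let $M\subset Y^\circ$ be the dense open set of maps transverse to every $H_h$. It is smooth of dimension $N$. The space of pairs $(f,(p_{h,i}))$ with $f\in M$ and $f(p_{h,i})\in H_h$ is \'etale over $M$. By Proposition \ref{count}, the count is positive exactly when this space dominates $C^N$. This happens exactly when the differential of the projection to $C^N$ is invertible at some point over a general member $f$ of a component of $M$.

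Near $f$, the $d$ points of $f^*H_h$ define $d$ analytic functions on $M$. Let $A_h\subset T_f^*M$ be the set of their differentials. We need to choose $m_h$ elements from each $A_h$, all linearly independent. By Rado's theorem, this is possible exactly when $m(S)\le\dim\langle A_h:h\in S\rangle$ for all $S$. The right side is the dimension of the image of the component under
\[
f\mapsto(f^*H_h)_{h\in S}\in(\Sym^dC)^S.
\]

We compute this dimension for $S\ne\emptyset$. Put $h_0=\max(r+1,d+1-g)$. By the Brill--Noether theorem, the locus in $G$ where $h^0(L)=b>h_0$ has codimension at least $(b-r-1)(b-d-1+g)>0$. So, on any component of $G$, the general $L$ has $h^0(L)=h_0$ and moves in a family of dimension $\min(g,\rho)$. For fixed such $L$, the restriction $\alpha|_{U_S}$ is a general linear map $U_S\to H^0(L)$, and depends on $h_0\rk S$ parameters.

The divisors $f^*H_h$ with $h\in S$ determine $L$. They determine $\alpha|_{U_S}$ exactly up to the automorphisms of $U_S$ having every $a_h$, $h\in S$, as an eigenvector. These automorphisms form a torus of dimension $c(S)$. So the image has dimension $\min(g,\rho)+h_0\rk S-c(S)$, as required.
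\end{proof}

\subsection{Comparison with the formula of Cela and Lian}\label{comparison}

Let $r=1$, and let $H_1,\ldots,H_k$ be distinct points. The flats other than $\emptyset$ and $E$ are the singletons. If $w$ has $i$ letters equal to $1$, then
\[
\varepsilon(w)=1-\#\{h:i\le m_h-\ell-2\}.
\]
Admissible words have $-\ell\le i\le g+\ell$. For each such $i$, their number is
\[
\sum_{b=\max(0,-\ell)}^{\min(i,g-i)}f^{(g-b,b)}=\binom gi-\binom g{-\ell-1}.
\]
Since $m_h\le N-1=g+2+2\ell$, we have $m_h-\ell-2\le g+\ell$. So Theorem \ref{master} gives
\[
\sum_{i=-\ell}^{g+\ell}\left[\binom gi-\binom g{-\ell-1}\right]-\sum_{h=1}^k\ \sum_{i=-\ell}^{m_h-\ell-2}\left[\binom gi-\binom g{-\ell-1}\right].
\]
The first sum equals $2^g-2\sum_{i=0}^{-\ell-2}\binom gi-N\binom g{-\ell-1}$. The double sum has $N-k$ terms. Combining the two gives \eqref{CLformula}.

\end{document}
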